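\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hausdorff measure for the Gauss map: a short proof]{A short proof of the asymptotics of the Hausdorff measure for the Gauss map and its linear analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_n$ be the set of irrationals in $[0,1]$ with all partial quotients at most $n$, let $h_n$ be its Hausdorff dimension, and let $H_n$ be its $h_n$-dimensional Hausdorff measure. Tryniecki, Urba\'nski and Zdunik proved that
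\[
\lim_{n\to\infty}\frac{1-H_n}{(1-h_n)\ln n}=1
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{n(1-H_n)}{\ln n}=\frac{6}{\pi^2}.
\]
We give a short elementary proof, which yields the sharper formula
\[
H_n=n^{h_n-1}\big(1+O(1/n)\big).
\]
The first part contains two covering estimates, which already settle the piecewise linear analogue of the problem. The second part treats the Gauss map by differentiating one functional equation. No spectral or perturbation theory is used, and Hensley's asymptotics of $h_n$ is obtained along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gauss map
\[
G(x):=\left\{\frac1x\right\}
\]
deletes the first partial quotient of an irrational number $x\in[0,1]$. Its inverse branches
\[
g_k(x)=\frac1{k+x},\qquad k\in\N,
\]
send $[0,1]$ onto the adjacent intervals $[\frac1{k+1},\frac1k]$. The first $n$ of them form an iterated function system $G_n$. Its limit set $J_n$ consists of the irrationals whose partial quotients are all at most $n$, so the sets $J_n$ exhaust the badly approximable numbers of $[0,1]$.

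Hensley \cite{Hen} showed that the Hausdorff dimension $h_n$ of $J_n$ satisfies
\begin{equation}\label{eq:hensley}
\lim_{n\to\infty}n(1-h_n)=\frac6{\pi^2},
\end{equation}
and he found the next term as well; the expansion is carried further in \cite{DFSU}. The study of the value
\[
H_n:=\HH^{h_n}(J_n)
\]
of the Hausdorff measure was begun by Urba\'nski and Zdunik \cite{UZ}, who proved that $H_n\to1$. See \cite{Try} for other systems with this property. The rate of convergence was determined by Tryniecki, Urba\'nski and Zdunik. The main theorem of their paper \cite{TUZ} reads
\begin{equation}\label{eq:TUZ}
\lim_{n\to\infty}\frac{1-H_n}{(1-h_n)\ln n}=1
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{n(1-H_n)}{\ln n}=\frac6{\pi^2}.
\end{equation}
Their proof draws on \eqref{eq:hensley}, on the theorem of \cite{UZ}, on spectral properties of transfer operators acting on functions of bounded variation, and on the Kato--Rellich theorem. It also uses Koebe's and Birkhoff's theorems, density theorems, and a case analysis of intervals.

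The purpose of this paper is to prove \eqref{eq:TUZ} without these tools. Apart from elementary properties of Hausdorff measure, we quote only the classical fact that $0<H_n<\infty$. We show in Theorem~\ref{thm:main} that
\[
1-H_n=(1-h_n)\ln n+O\left(\frac1n\right)=\frac{6}{\pi^2}\frac{\ln n}{n}+O\left(\frac1n\right).
\]
For comparison, the error in \cite{TUZ} is $O(\ln\ln n/n)$ in the upper bound for $1-H_n$, and $o(\ln n/n)$ in the lower bound.

The argument has two halves. Suppose that the normalized Hausdorff measure of each cylinder $\Delta$ agrees with $|\Delta|^{h_n}$ up to a factor $K$. In Part~1 we prove that then
\begin{equation}\label{eq:sandwich}
K^{-1}(196\,n)^{h_n-1}\le H_n\le K\,(n/8)^{h_n-1},
\end{equation}
provided $h_n\ge1/2$. In Part~2 we prove that one can take $K=1+O(1/n)$. The point is that the ratios $m(\Delta)/|\Delta|^{h_n}$, where $m$ is the normalized measure, are all values of a single smooth function $u$ on $[0,1]$ with $u(0)=1$. This function satisfies a functional equation. Differentiating the equation shows that $u'=O(1/n)$, and integrating it gives \eqref{eq:hensley}.

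As in \cite{TUZ}, we first treat the linear analogue of the Gauss system, given by the affine maps
\[
g_k(x)=\frac1k-\frac{x}{k(k+1)},\qquad k\in\N.
\]
Here $K=1$, so Part~1 is all that is needed. Theorem~\ref{thm:linear} recovers the result of \cite{TUZ} for this system, again with error $O(1/n)$. The constant $6/\pi^2$ is replaced by $1/\chi$, where
\[
\chi:=\sum_{k=1}^\infty\frac{\ln(k(k+1))}{k(k+1)}.
\]

Several ideas are borrowed. From \cite{TUZ} we take the plan of comparing measures of cylinders with their lengths to precision $1/n$, the use of blocks of large digits as test intervals, and the use of concavity on groups of cylinders of geometrically decreasing size. Lemma~\ref{lem:contraction} is a classical contraction estimate from the Gauss--Kuzmin problem, in the manner of Sz\"usz \cite{Sz}; see \cite[Chapter 2]{IK}. The kernel $(1+xy)^{-2}$ and its symmetry are familiar from the natural extension of the Gauss map \cite[Chapter 1]{IK}. Integrating a perturbed eigenfunction against the unperturbed measure, as in Lemma~\ref{lem:integral}, is a standard device for maps with holes; compare \cite{KL}. Our contribution is to put these together so that the perturbation theory and the case analysis are no longer required.

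\section{Preliminaries}

\subsection{The two systems. Notation}
This section applies both to the Gauss system and to its linear analogue. Fix $n\ge2$. A \emph{word} is a finite, possibly empty, sequence $\omega=\omega_1\dots\omega_l$ with entries in $\{1,\dots,n\}$, and $|\omega|:=l$. We put
\[
g_\omega:=g_{\omega_1}\circ\dots\circ g_{\omega_l},\qquad
\Delta_\omega:=g_\omega([0,1]),\qquad
J_n:=\bigcap_{l\ge0}\ \bigcup_{|\omega|=l}\Delta_\omega .
\]
The intervals $\Delta_\omega$ are called \emph{cylinders}. The \emph{children} of $\Delta_\omega$ are $\Delta_{\omega1},\dots,\Delta_{\omega n}$. They lie side by side in $\Delta_\omega$, each adjacent to the next. Two cylinders are either nested or have disjoint interiors. The length of an interval $F$ is denoted by $|F|$. We abbreviate
\[
J:=J_n,\qquad h:=h_n=\dim_H J_n,\qquad \eps:=1-h\ge0.
\]
All constants implied by the symbol $O$ are absolute.

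\subsection{Lengths of cylinders}
For $k\in\N$ and $y\in[0,1]$ let
\[
T_k(y):=\frac{1+y}{k+y},\qquad
p_k(y):=T_k(y)-T_{k+1}(y)=\frac{1+y}{(k+y)(k+1+y)}.
\]
Then
\begin{equation}\label{eq:p}
\sum_{k\ge1}p_k=1,\qquad \sum_{k>n}p_k=T_{n+1}\le\frac2n,\qquad \frac1{(k+2)^2}\le p_k\le\frac2{k^2}.
\end{equation}

\begin{lemma}\label{lem:lengths}
For every word $\omega$ there is $y_\omega\in[0,1]$ such that
\[
|\Delta_{\omega k}|=p_k(y_\omega)\,|\Delta_\omega|,\qquad 1\le k\le n.
\]
Consequently, every child is at most half as long as its parent, and
\begin{equation}\label{eq:siblings}
1\le\frac{|\Delta_{\omega j}|}{|\Delta_{\omega k}|}\le\frac{k(k+1)}{j(j+1)},\qquad 1\le j\le k\le n.
\end{equation}
\end{lemma}

\begin{proof}
For the linear system take $y_\omega=0$. For the Gauss system we have
\begin{equation}\label{eq:symmetry}
(k+x)\big(1+y\,g_k(x)\big)=k+x+y=(k+y)\big(1+x\,g_k(y)\big).
\end{equation}
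Define $q_\emptyset:=1$, $y_\emptyset:=0$, and then $q_{\omega k}:=(k+y_\omega)q_\omega$, $y_{\omega k}:=g_k(y_\omega)$. By induction, the chain rule and \eqref{eq:symmetry} give the first of the formulas
\begin{equation}\label{eq:derivative}
|g_\omega'(x)|=\frac1{q_\omega^2(1+xy_\omega)^2},\qquad |\Delta_\omega|=\frac1{q_\omega^2(1+y_\omega)},
\end{equation}
and the second follows by integration. The formula for $|\Delta_{\omega k}|$ now follows from the identity
\begin{equation}\label{eq:pg}
p_k(y)=\frac{(1+y)\,g_k(y)^2}{1+g_k(y)}.
\end{equation}
Finally, $p_k\le p_1\le1/2$, and for $j\le k$ the ratio $p_j(y)/p_k(y)\ge1$ is largest at $y=0$.
\end{proof}

\subsection{The normalized Hausdorff measure}
As usual, $\HH^h_\delta(A)$ is the infimum of $\sum_i(\operatorname{diam}U_i)^h$ over countable covers of $A$ by sets of diameter at most $\delta$, and $\HH^h=\sup_{\delta>0}\HH^h_\delta$. The following is a standard property of finite conformal systems with the Open Set Condition; see \cite[Theorem 4.2.11]{MU}.

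\begin{fact}
For both systems and all $n\ge2$, the number $H_n:=\HH^{h}(J)$ is positive and finite.
\end{fact}

Let $m:=H_n^{-1}\HH^h|_J$. Since $J$ is infinite and $H_n<\infty$, we have $h>0$, so the probability measure $m$ has no atoms. A $C^1$ diffeomorphism $g$ between intervals transforms Hausdorff measure by the rule $\HH^h(g(A))=\int_A|g'|^h\,d\HH^h$. Moreover, $J$ is the union of the sets $g_\omega(J)$ with $|\omega|=l$, and these overlap in at most finitely many points. Hence, for every word $\omega$ and every continuous function $\varphi$,
\begin{equation}\label{eq:conformal}
m(\Delta_\omega)=\int|g_\omega'|^h\,dm,\qquad
\int\varphi\,dm=\sum_{k=1}^n\int(\varphi\circ g_k)\,|g_k'|^h\,dm .
\end{equation}

We call $K\in[1,\infty)$ a \emph{cylinder constant} for $G_n$ if
\[
K^{-1}|\Delta|^h\le m(\Delta)\le K|\Delta|^h\qquad\text{for every cylinder }\Delta .
\]

\part{Covering estimates and the linear analogue of the Gauss map}

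Sections \ref{sec:lower} and \ref{sec:upper} prove \eqref{eq:sandwich} for both systems at once.

\section{Asymptotics of $1-H_n$: Lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
If $K$ is a cylinder constant for $G_n$, then
\[
H_n\le\theta:=K\,(n/8)^{-\eps}.
\]
\end{prop}

\begin{proof}
For a word $\omega$ consider the interval
\[
B_\omega:=\bigcup_{n/2\le k\le n}\Delta_{\omega k}.
\]
It is made of at least $n/2$ cylinders, and by \eqref{eq:siblings} their lengths differ by a factor of at most $4$. So each of them has length at most $8|B_\omega|/n$, and
\[
m(B_\omega)\ge K^{-1}\sum_{n/2\le k\le n}|\Delta_{\omega k}|^{1-\eps}
\ge K^{-1}\left(\frac{8|B_\omega|}{n}\right)^{-\eps}|B_\omega|=\theta^{-1}|B_\omega|^h .
\]
By Lemma~\ref{lem:lengths} and \eqref{eq:p}, we also have $m(B_\omega)\ge m(\Delta_{\omega n})\ge c\,m(\Delta_\omega)$ with $c:=K^{-2}(n+2)^{-2}$. Thus the sets $E_l:=\bigcup_{|\omega|=l}B_\omega$ satisfy $m(E_l)\ge c$ for all $l$.

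Cover $E_l$ by the intervals $B_\omega$, whose lengths are at most $2^{-l}$. This gives
\[
\HH^h_{2^{-l}}(J)\le\sum_{|\omega|=l}|B_\omega|^h+\HH^h(J\setminus E_l)
\le\theta\,m(E_l)+H_n\big(1-m(E_l)\big).
\]
If $H_n>\theta$, the right-hand side is at most $H_n-c(H_n-\theta)$. This is impossible, because the left-hand side tends to $H_n$ as $l\to\infty$.
\end{proof}

\section{Asymptotics of $1-H_n$: Upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
If $K$ is a cylinder constant for $G_n$ and $h\ge1/2$, then
\begin{equation}\label{eq:frostman}
m(F)\le K\,(196\,n)^{\eps}\,|F|^h
\end{equation}
for every closed interval $F\subset[0,1]$. Consequently, $H_n\ge K^{-1}(196\,n)^{-\eps}$.
\end{prop}

\begin{proof}
Let $F=[s,t]$. We may assume that $s<t$ and $F\ne[0,1]$. Call a cylinder $P$ a \emph{boundary cylinder} if $P\not\subset F$ but some child of $P$ is contained in $F$. Let $L(P)$ be the total length of the children of $P$ that are contained in $F$. As $P$ runs over the boundary cylinders, these children are exactly the maximal cylinders contained in $F$. They have disjoint interiors, and they cover $J\cap(s,t)$, since the lengths of cylinders tend to zero. In particular,
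\begin{equation}\label{eq:sum1}
\sum_P L(P)\le|F|.
\end{equation}

\smallskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:sum2}
\sum_P L(P)^{1/2}\le14\,|F|^{1/2}.
\end{equation}
Every boundary cylinder has $s$ or $t$ in its interior. Those with $s$ in the interior form a finite or infinite chain $P_0\supsetneq P_1\supsetneq\cdots$.

Suppose that $P_1$ exists, and let $Q$ be the child of $P_0$ containing it. Then $s$ is interior to $Q$. Some child of $P_0$ lies in $F$, necessarily to the right of $Q$. Hence the child immediately to the right of $Q$ also lies in $F$. By \eqref{eq:siblings}, adjacent children differ in length by a factor of at most $3$, so $|P_1|\le|Q|\le3|F|$. Therefore
\[
L(P_0)\le|F|\qquad\text{and}\qquad L(P_j)\le|P_j|\le3\cdot2^{1-j}|F|\quad(j\ge1).
\]
The chain thus contributes at most
\[
\left(1+\frac{\sqrt3}{1-2^{-1/2}}\right)|F|^{1/2}\le7|F|^{1/2}
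\]
to the sum in \eqref{eq:sum2}. The same argument applies to $t$.

\smallskip
\noindent\textbf{Step 2.} A cylinder has $n$ children. By concavity of $x\mapsto x^h$, the children of $P$ contained in $F$ have total measure at most $Kn^\eps L(P)^h$. Write $L^h=L^{1-2\eps}(L^{1/2})^{2\eps}$. H\"older's inequality, \eqref{eq:sum1} and \eqref{eq:sum2} give
\[
\begin{aligned}
m(F)\le Kn^\eps\sum_PL(P)^h
&\le Kn^\eps\Big(\sum_PL(P)\Big)^{1-2\eps}\Big(\sum_PL(P)^{1/2}\Big)^{2\eps}\\
&\le K(196\,n)^\eps|F|^h .
\end{aligned}
\]
This is \eqref{eq:frostman}. Summing it over any countable cover of $J$ by closed intervals $F_i\subset[0,1]$, we get $1\le K(196\,n)^\eps\sum_i|F_i|^h$, which proves the last assertion.
\end{proof}

\section{Final conclusion for the linear system}

Since $x^{\eps}=1+O(1/n)$ for fixed $x>0$ whenever $\eps=O(1/n)$, Propositions \ref{prop:lower} and \ref{prop:upper} have the following consequence for either system.

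\begin{cor}\label{cor:reduction}
Suppose that $1-h_n=O(1/n)$ and that, for all large $n$, the system $G_n$ has a cylinder constant $K=1+O(1/n)$. Then
\[
H_n=n^{h_n-1}\big(1+O(1/n)\big)=1-(1-h_n)\ln n+O(1/n).
\]
\end{cor}

\begin{theorem}\label{thm:linear}
For the linear analogue of the Gauss map,
\[
1-H_n=(1-h_n)\ln n+O\left(\frac1n\right),\qquad
1-h_n=\frac1{\chi n}+O\left(\frac{\ln n}{n^2}\right).
\]
In particular, $\dfrac{1-H_n}{(1-h_n)\ln n}\to1$ and $\dfrac{n(1-H_n)}{\ln n}\to\dfrac1\chi$.
\end{theorem}

\begin{proof}
By \eqref{eq:conformal}, $K=1$ is a cylinder constant, and $\sum_{k\le n}a_k^h=1$, where $a_k:=1/(k(k+1))$. Subtracting $\sum_{k\le n}a_k$, we obtain
\[
\sum_{k=1}^na_k\big(a_k^{-\eps}-1\big)=\frac1{n+1}.
\]
All terms are non-negative, and the first one shows that $\eps=O(1/n)$. So Corollary~\ref{cor:reduction} applies. It also follows that $a_k^{-\eps}-1=\eps\ln(1/a_k)\big(1+O(\ln n/n)\big)$ for $k\le n$. Hence the left-hand side equals $\eps\chi\big(1+O(\ln n/n)\big)$, which gives the formula for $1-h_n$.
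\end{proof}

\part{Asymptotics of Hausdorff measure for the Gauss map}

From now on $g_k(x)=1/(k+x)$, and $\|\cdot\|$ is the supremum norm on $[0,1]$. We have to verify the two hypotheses of Corollary~\ref{cor:reduction} and to find the asymptotics of $h_n$.

\section{A functional equation for the measures of cylinders}

For $y\in[0,1]$ define
\[
\psi(y):=\int\frac{dm(x)}{(1+xy)^{2h}},\qquad u(y):=(1+y)^h\psi(y).
\]
These functions are smooth, with $1/4\le\psi\le1$ and $|\psi'|\le2$. Hence
\begin{equation}\label{eq:apriori}
u(0)=1,\qquad\|u\|\le2,\qquad\|u'\|\le5.
\end{equation}

\begin{lemma}\label{lem:equation}
For every word $\omega$ we have $m(\Delta_\omega)=u(y_\omega)\,|\Delta_\omega|^h$. Moreover,
\begin{equation}\label{eq:functional}
\psi=\sum_{k=1}^ng_k^{2h}\cdot(\psi\circ g_k)
\qquad\text{and}\qquad
u=\sum_{k=1}^np_k^h\cdot(u\circ g_k),
\end{equation}
where $g_k^{2h}$ and $p_k^h$ denote pointwise powers.
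\end{lemma}

\begin{proof}
By \eqref{eq:conformal} and \eqref{eq:derivative}, $m(\Delta_\omega)=q_\omega^{-2h}\psi(y_\omega)=u(y_\omega)|\Delta_\omega|^h$. Next, apply \eqref{eq:conformal} to $\varphi(x)=(1+xy)^{-2h}$ and use \eqref{eq:symmetry}:
\[
\psi(y)=\sum_{k=1}^n\int\frac{dm(x)}{(k+x+y)^{2h}}=\sum_{k=1}^ng_k(y)^{2h}\,\psi(g_k(y)).
\]
Multiplying by $(1+y)^h$ and using \eqref{eq:pg}, we get the equation for $u$.
\end{proof}

\begin{lemma}\label{lem:integral}
We have
\begin{equation}\label{eq:integral}
\int_0^{1/(n+1)}\psi(t)\,dt=\int_{1/(n+1)}^1\big(t^{-2\eps}-1\big)\psi(t)\,dt .
\end{equation}
In particular, $\eps\le24/n$.
\end{lemma}

\begin{proof}
Integrate the equation for $\psi$ over $[0,1]$ and substitute $t=g_k(y)$ in the $k$-th term. This gives $\int_0^1\psi(t)\,dt=\int_{1/(n+1)}^1t^{2h-2}\psi(t)\,dt$, which is \eqref{eq:integral}. The left-hand side of \eqref{eq:integral} is at most $1/n$. The integrand on the right is non-negative, and on $[\frac13,\frac12]$ it is at least $(4^\eps-1)/4\ge\eps/4$. So $\eps/24\le1/n$.
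\end{proof}

\section{The transfer operator and the cylinder constant}

We compare the equation for $u$ with the normalized transfer operator of the full Gauss system,
\[
Uf:=\sum_{k=1}^\infty p_k\cdot(f\circ g_k).
\]
Note that
\begin{equation}\label{eq:logder}
\left|\frac{p_k'(y)}{p_k(y)}\right|=\left|\left(\frac1{1+y}-\frac1{k+y}\right)-\frac1{k+1+y}\right|\le1,
\end{equation}
this being a difference of two numbers in $[0,1]$. Together with \eqref{eq:p}, this justifies the termwise differentiations below. The next lemma is classical, and we include its short proof.

\begin{lemma}\label{lem:contraction}
If $f\in C^1([0,1])$, then $\|(Uf)'\|\le\frac78\|f'\|$.
\end{lemma}

\begin{proof}
We have $g_k'=-g_k^2$, $p_k'=T_k'-T_{k+1}'$ and $T_k'(y)=(k-1)/(k+y)^2$. Summation by parts gives
\[
(Uf)'=\sum_{k\ge2}T_k'\cdot\big(f\circ g_k-f\circ g_{k-1}\big)-\sum_{k\ge1}p_k\,g_k^2\cdot(f'\circ g_k).
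\]
Since $|g_k-g_{k-1}|\le1/(k(k-1))$, the first sum is bounded in absolute value by $\|f'\|\sum_{k\ge2}k^{-3}\le\frac14\|f'\|$. Since $p_1\le\frac12$, $g_1\le1$, and $g_k\le\frac12$ for $k\ge2$, the second is bounded by $\big(p_1+\frac14(1-p_1)\big)\|f'\|\le\frac58\|f'\|$.
\end{proof}

\begin{prop}\label{prop:u}
We have $\|u-1\|=O(1/n)$. Consequently, for all large $n$, the system $G_n$ has a cylinder constant $K=1+O(1/n)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:integral}, $\eps=O(1/n)$, and we may assume that $h\ge3/4$. According to \eqref{eq:functional},
\[
u=Uu+R,\qquad R:=\sum_{k\ge1}c_k\cdot(u\circ g_k),\qquad
c_k:=\begin{cases}p_k^h-p_k,&k\le n,\\ -p_k,&k>n.\end{cases}
\]
For $0<p\le1$ we have $0\le p^h-p=p^h(1-p^\eps)\le\eps\,p^{3/4}\ln(1/p)$. So by \eqref{eq:p}, uniformly on $[0,1]$,
\[
\sum_{k\ge1}|c_k|\le\eps\sum_{k\ge1}p_k^{3/4}\ln\frac1{p_k}+\frac2n=O(1/n).
\]
Further, $c_k'=(hc_k-\eps p_k)\,p_k'/p_k$ for $k\le n$, and $c_k'=c_k\,p_k'/p_k$ for $k>n$. In both cases \eqref{eq:logder} gives $|c_k'|\le|c_k|+\eps p_k$, so $\sum_k|c_k'|=O(1/n)$ as well. Using \eqref{eq:apriori} and $|g_k'|\le1$, we conclude that
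\[
|R'|\le2\sum_{k\ge1}|c_k'|+5\sum_{k\ge1}|c_k|=O(1/n).
\]
Lemma~\ref{lem:contraction} now yields
\[
\|u'\|\le\tfrac78\|u'\|+O(1/n),
\]
that is, $\|u'\|=O(1/n)$. As $u(0)=1$, the first assertion follows. The second then follows from Lemma~\ref{lem:equation}.
\end{proof}

\section{Final conclusion for the Gauss map}

\begin{theorem}\label{thm:main}
For the Gauss map,
\[
H_n=n^{h_n-1}\big(1+O(1/n)\big),\qquad
1-h_n=\frac6{\pi^2n}+O\left(\frac{\ln n}{n^2}\right),
\]
and therefore
\[
1-H_n=(1-h_n)\ln n+O\left(\frac1n\right)=\frac6{\pi^2}\frac{\ln n}n+O\left(\frac1n\right).
\]
In particular,
\[
\lim_{n\to\infty}\frac{1-H_n}{(1-h_n)\ln n}=1
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{n(1-H_n)}{\ln n}=\frac6{\pi^2}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:integral} and Proposition~\ref{prop:u} verify the hypotheses of Corollary~\ref{cor:reduction}. It remains only to prove the formula for $1-h_n$. The same two results give
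\[
\psi(t)=\frac{u(t)}{(1+t)^h}=\frac{1+O(1/n)}{1+t}\qquad\text{on }[0,1]
\]
and
\[
t^{-2\eps}-1=2\eps\ln\frac1t\cdot\left(1+O\left(\frac{\ln n}n\right)\right)\qquad\text{on }\left[\frac1{n+1},1\right].
\]
Substituting into \eqref{eq:integral}, we find
\[
\frac1n=2\eps\left(1+O\left(\frac{\ln n}n\right)\right)\int_{1/(n+1)}^1\frac{\ln(1/t)}{1+t}\,dt .
\]
The last integral differs by $O(\ln n/n)$ from
\[
\int_0^1\frac{\ln(1/t)}{1+t}\,dt=\sum_{j\ge1}\frac{(-1)^{j-1}}{j^2}=\frac{\pi^2}{12}.
\]
Hence $\eps=\frac6{\pi^2n}\big(1+O(\ln n/n)\big)$, as required.
\end{proof}

\end{document}
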